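\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tU}{\widetilde U}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1.} \textbf{#2}}

\title{Strong excitation stabilizes and strong inhibition destabilizes\\ the integrate-and-fire model with superlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Fokker--Planck equation for a network of noisy integrate-and-fire neurons whose superlinear drift sends the potential to infinity in finite time. Its long time behavior was known only for weak connectivity. We treat strong connectivity, for a class of drifts containing the quadratic and exponential models. Under strong excitation, every solution converges exponentially fast to a unique stationary state. Under strong inhibition, the stationary state is unstable and, for all but countably many values of the external input, periodic solutions appear without any delay. Both conclusions are opposite to what holds for the classical model with a firing threshold.
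\end{abstract}

\tableofcontents

\section{Introduction}

Perthame, Rieutord and Salort \cite{PRS1} set the noisy integrate-and-fire equation on the whole line, which is the natural frame for the quadratic and exponential neurons of \cite{BL,FHVB}. For a network with connectivity $b$, the density $u$ of potentials and the activity $N$ solve
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tu+\partial_x\big((h(x)+bN(t))u\big)-\partial_x^2u=N(t)\delta_0(x),\qquad x\in\R,\ t\ge0,\\
&N(t)=\lim_{x\to\infty}h(x)u(t,x),\qquad u(0,\cdot)=u_0 .
\end{aligned}\right.
\end{equation}
The case $b=0$ is treated in \cite{PRS1}. In \cite{PRS2}, the same authors prove that solutions are global for every $b$, and that they converge to equilibrium when $|b|$ is small and $h$ grows exponentially. Here we describe what happens when $|b|$ is large.

\subsection{Motivations}

In the classical model, with a linear drift and a firing threshold, strong excitation leaves no stationary state and makes all solutions blow up \cite{CCP,RS}. Instantaneous inhibition of any strength leads to equilibrium \cite{Bha}, and inhibitory oscillations are attributed to synaptic delays \cite{BH}. Since a superlinear drift removes blow-up, one could expect periodic bursts in its place, as observed numerically for the random discharge model (see \cite{CR}). We prove that excitation and inhibition exchange their roles instead.

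The stabilizing mechanism is known in the absence of noise. Where $h$ increases, an early excitatory kick advances the spike more than a late one. For deterministic oscillators with a monotone phase response, Mauroy and Sepulchre \cite{MS} turned this into a global dichotomy between asynchrony and synchrony; see also \cite{CDRZ}. In \eqref{eq}, however, $h$ is not monotone, the diffusion around the reset point breaks the order structure, and the activity is unbounded as $b\to\infty$.

On the inhibitory side, oscillations without delay have been found numerically in balanced quadratic networks with activity-dependent noise \cite{dV}. Stability criteria by Laplace transform are given in \cite{CCR} for the classical model, and Hopf bifurcations are proved in \cite{CTV} for neurons with Poissonian firing.

\subsection{Assumptions}

The drift $h$ is smooth and satisfies the following two conditions.

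\smallskip\noindent\textbf{At $-\infty$:}
\begin{equation}\label{H1}
h(x)+x\ \text{ and }\ h''(x)\ \text{ are bounded for }x\le0,\qquad \lim_{x\to-\infty}h'(x)=-1 .
\end{equation}
\textbf{At $+\infty$:} there are $x_1\ge2$ and $\theta\in(0,1]$ such that
\begin{equation}\label{H2}
h>0,\qquad h'>0,\qquad \theta h'^2\le hh''\le h'^2\qquad\text{on }[x_1,\infty).
\end{equation}
This covers drifts equal to $x^p+\mathrm{const}$ for large $x$, with $p>1$, and the exponential model $h(x)=h_0-x+\Delta_Te^{(x-x_T)/\Delta_T}$. No shape is imposed on bounded sets.

Set $\ell=h/h'$ and $\gamma=1/\ell(x_1)$. Computing $\ell'$, $(1/h')'$ and $(\log h')'$ gives, for $y\ge x\ge x_1$,
\begin{gather}
0\le\ell'\le1,\qquad h'\le\gamma h,\qquad 0<h''\le\gamma h',\qquad
\frac1{h'(x)}\le\int_x^\infty\frac{dz}{h(z)}\le\frac1{\theta h'(x)},\label{P1}\\
\Big(\frac{h(y)}{h(x)}\Big)^\theta\le\frac{h'(y)}{h'(x)}\le\frac{h(y)}{h(x)} .\label{P2}
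\end{gather}
For fixed $K$ and large $x$, it follows that $h$ and $h'$ vary by bounded factors on $[x-\frac12\ell(x)-K,\,x+\ell(x)+K]$. Concavity of $\log h$ gives $x/\ell(x)\le C\log h(x)$ for large $x$. On the whole line we have $h\ge-C_0$, $h'\ge-C_0$ and $|h'|+|h''|\le C(1+|h|)$.

As in \cite{PRS1,PRS2}, a \emph{solution} is a nonnegative pair $(u,N)\in L^\infty(\R_+;L^1)\times L^1_{loc}(\R_+)$ that satisfies the first line of \eqref{eq} and the initial condition in the sense of distributions, with $\int u(t)\,dx=1$. Mass conservation is the weak form of the condition at infinity. Our assumptions imply those of \cite{PRS2}. That paper provides a unique global solution for every $b$ and every probability density $u_0$ that is square integrable against the inverse of the uncoupled stationary state. Our proofs do not use this result.

We write $x_-=\max(-x,0)$ and $\|f\|_E=\int(1+x_-)|f|\,dx$. Unless otherwise stated, $c,C>0$ depend only on $h$, while $M$ may also depend on $b$ and on the solution. Statements on $N(t)$ hold almost everywhere.

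\subsection{Main results}

\begin{theorem}[Global convergence for strong excitation]\label{th:exc}
Assume \eqref{H1} and \eqref{H2}. There are $b_+,\lambda>0$, depending only on $h$, such that for $b\ge b_+$ Eq.~\eqref{eq} has a unique stationary state $(u_\infty,N_\infty)$. It satisfies $c\,h(b)\le bN_\infty\le Ch(b)$, and every solution with $\|u_0\|_E<\infty$ satisfies
\[
|N(t)-N_\infty|+\|u(t)-u_\infty\|_E\le Me^{-\lambda t},\qquad t\ge2 .
\]
\end{theorem}

There is no smallness condition on the data. The proof starts from an identity that expresses the activity as an average of its own past, with an almost positive kernel (Section~\ref{sec:id}). Section~\ref{sec:size} determines the size of the activity, and Section~\ref{sec:conv} turns the identity into a contraction.

\begin{theorem}[Instability for strong inhibition]\label{th:inh}
Assume \eqref{H1} and \eqref{H2}. There is $b_-<0$ such that for $b\le b_-$ the unique stationary state of \eqref{eq} is unstable: a nonstationary solution, defined for $t\le0$, converges to it in $\|\cdot\|_E$ as $t\to-\infty$. The number of unstable roots of the characteristic equation \eqref{Delta} tends to infinity as $b\to-\infty$.
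\end{theorem}

\begin{theorem}[Periodic solutions without delay]\label{th:per}
Assume \eqref{H1} and \eqref{H2}. For every external input $I\in\R$ outside a countable set, there is a sequence $b_k\to-\infty$ such that Eq.~\eqref{eq}, with drift $h+I$ and $b=b_k$, has a nonstationary time-periodic solution.
\end{theorem}

These two theorems are proved in Section~\ref{sec:inh}.

\section{The equation with a prescribed input}\label{sec:lin}

With $U=bu$ and $J=bN$, the connectivity becomes a mass:
\begin{equation}\label{U}
\Lc U+h'U=J(t)\delta_0,\qquad\int U\,dx=b,\qquad \Lc:=\partial_t+(h+J(t))\partial_x-\partial_x^2 .
\end{equation}
In this section $J$ is given, and is either bounded, or nonnegative and locally integrable. We put $m(s,t)=\int_s^tJ$. After the translation $x\mapsto x-m(0,t)$, the coefficients are continuous in $t$ and smooth in $x$. Solutions are therefore classical away from the source, and It\^o's formula applies.

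\subsection{Forward and backward diffusions}

Let $p(t,x;s,y)$ be the transition density of $dX=(h(X)+J)dt+\sqrt2\,dB$, killed when it reaches $+\infty$, and let $S(t;s,y)=\int p\,dx$. Integrable solutions of $\Lc W+h'W=0$ are determined by their initial data. This follows from Kato's inequality and the cut-offs of \cite[Section 3]{PRS1}, since the flux at $+\infty$ has the favorable sign. Hence, for any starting time $t_1$, we have $U=U^0+U^1$ with
\begin{equation}\label{dec}
U^0(t,x)=\int p(t,x;t_1,y)U(t_1,y)\,dy,\qquad U^1(t,x)=\int_{t_1}^tp(t,x;s,0)J(s)\,ds .
\end{equation}

When $\Lc W+h'W=a(t)\delta_0$, we call $\Phi[W]=a-\frac d{dt}\int W\,dx$ the outflux of $W$. Thus $\Phi[U]=J$. Suppose that $hW$ is bounded for large $x$, locally uniformly in $t$. Integrating the equation over $(-\infty,x)$ and averaging in $x$, we get, in the sense of distributions in $t$,
\begin{equation}\label{flux}
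\Phi[W]=\lim_{R\to\infty}\int_R^{R+1}hW\,dx=\lim_{R\to\infty}\int_R^{R+1}(hW-\partial_xW)\,dx .
\end{equation}

To a point $(t,x)$ we attach the backward diffusion
\[
dY_r=-\big(h(Y_r)+J(t-r)\big)dr+\sqrt2\,dB_r,\qquad Y_0=x .
\]
It does not explode. The density $G(t,x;s,\cdot)$ of $Y_{t-s}$ is the fundamental solution of $\Lc$. For $x\ge x_1$, let $\sigma$ be the hitting time of $x_1$, and set $\rho=\min(\sigma,1)$. A bounded solution of $\Lc W+h'W=0$ on $[t-1,t]\times[x_1,\infty)$ satisfies
\begin{equation}\label{FK}
W(t,x)=\E\Big[W(t-\rho,Y_\rho)\,e^{-\int_0^\rho h'(Y_r)dr}\Big].
\end{equation}
As $h'>0$ there, the maximum principle holds on $[x_1,\infty)$.

Let $B^*=\sqrt2\sup_{r\le1}|B_r|$. The path $\xi_r=Y_r-\sqrt2B_r-B^*$ lies below $Y_r$ and satisfies $\dot\xi\le-h(\xi)/2$ when it is large. Since $\int^\infty 1/h<\infty$, we get, uniformly in $x$,
\begin{equation}\label{down}
Y_{r\wedge\sigma}\le C+2B^*\qquad\text{for }r\in[\tfrac12,1],
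\end{equation}
where $C$ depends only on a lower bound for $J$. It\^o's formula for $\log h(Y)$ gives, for $r\le\rho$,
\begin{equation}\label{Ito}
h(x)e^{-\int_0^rh'(Y)}=h(Y_r)\exp\Big(\int_0^r\Big[\frac J{\ell(Y)}-(\log h)''(Y)\Big]-\mathcal M_r\Big).
\end{equation}
Here $-\gamma^2\le(\log h)''\le0$, and $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_r\le2\gamma^2r$.

\subsection{Estimates on the kernels}

\begin{lemma}\label{lem:ker}
Write $r=t-s$ and $m=m(s,t)$.
\begin{enumerate}
\item[(i)] $p\le Cr^{-1/2}e^{Cr}$.
\item[(ii)] If $J\ge-K$, then $\|p(t,\cdot;s,y)\|_E\le C(1+y_-)e^{-\lambda r}$, where $C$ and $\lambda\in(0,1]$ depend only on $h$ and $K$.
\item[(iii)] If $J\ge0$, then at $(x,y)=(x_1,0)$,
\[
p\le\frac C{\sqrt r}\,e^{-\frac{(x_1-m)^2}{4r}+C(r+m)},\qquad
G+|\partial_yG|\le\frac Cr\,e^{-\frac{(x_1-m)^2}{8r}+C(r+m)} .
\]
Moreover $p\ge c\,r^{-1/2}e^{-(x_1-m)^2/4r}$ when $r\le1$ and $m\le x_1+1$.
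\item[(iv)] If $|J|\le K$, then $f:=-\partial_tS$ satisfies $f(t;s,y)\le C_K(1+y_-)e^{-\lambda r}$ for $r\ge2$, with $\lambda$ as in (ii). For $y=0$ this holds for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h'\ge-C_0$, the equation and its adjoint both satisfy $\frac d{dt}\|W\|_1\le C_0\|W\|_1$ and $\frac d{dt}\|W\|_2^2\le C_0\|W\|_2^2-2\|\partial_xW\|_2^2$. Nash's argument \cite{Nash} applies on bounded intervals with Dirichlet conditions, and we let the interval grow.

(ii) Let $L=\partial_x^2+(h-K)\partial_x$. Take a smooth nonincreasing $\chi$ that vanishes on $\R_+$ and equals $-x-1$ for $x\le-2$. Then $L\chi\le-\chi+C$. The function
\[
\Theta(x)=\int_x^\infty\!\int_{-\infty}^ye^{-\int_z^y(h-K)}dz\,dy
\]
is decreasing, is at most $C(1+x_-)$, and solves $L\Theta=-1$. For $C'$ large, $\varphi=1+\chi+C'\Theta$ is comparable to $1+x_-$ and satisfies $L\varphi\le-\lambda\varphi$. As $\varphi'\le0$, the same inequality holds for any input $J\ge-K$.

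(iii) Let $\mathcal H'=h$. Conjugation by $e^{\mathcal H/2}$ and the Feynman--Kac formula show that $p$ and $G$ equal, with the signs $+$ and $-$ respectively,
\[
\frac{e^{-(x-y-m)^2/4r}}{\sqrt{4\pi r}}\;e^{(\mathcal H(x)-\mathcal H(y))/2}\;\E\exp\Big(-\int_s^tv_\pm(s',\zeta_{s'})\,ds'\Big),\qquad v_\pm=\frac{h^2}4+\frac{Jh}2\pm\frac{h'}2 .
\]
Here $\zeta_{s'}$ is the sum of $y+m(s,s')+\frac{s'-s}r(x-y-m)$ and a Brownian bridge of variance $2$. For $J\ge0$, the function $v^*=v_\pm+C(1+J)$ is nonnegative and $|\partial_xv_\pm|\le Cv^*$. This gives the upper bounds on $p$ and $G$. Since $|\partial_y\zeta|\le1$ and $ze^{-z}\le1$, the $y$-derivative of the expectation is at most $Ce^{C(r+m)}$, which gives the bound on $\partial_yG$. For the lower bound, we keep the event on which the bridge stays in $[-1,1]$.

(iv) By \eqref{FK}, \eqref{down} and \eqref{Ito}, we have $h(x)|W(t,x)|\le C_K\sup_{[t-1,t]\times[x_1,\infty)}|W|$ for $x\ge x_1$. We apply this to $W=p(\cdot,\cdot;s,y)$ and use \eqref{flux}. For $r\ge2$, the supremum is controlled by (i), (ii) and the semigroup property. For $y=0$ and $r\le2$, we extend $W$ by zero before time $s$. The formula in (iii), with $v_+\ge-C_K$, shows that $W(\cdot,x_1)$ is bounded, and the maximum principle concludes.
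\end{proof}

The proof of (iv), run on shorter time intervals, also shows that the explosion time has a density for every starting point. We shall integrate the bounds of (iii) with the following lemma.

\begin{lemma}\label{lem:int}
Fix $C_1$. Assume $m/K\le r(m)\le\eta(1+m)$, with $K\ge2$ and $\eta$ small in terms of $C_1$ and $x_1$. Then
\[
\int_0^\infty r^{-\alpha}e^{-\frac{(x_1-m)^2}{8r}+C_1(r+m)}dm\le
\begin{cases}C\log K&\text{if }\alpha=\frac12,\\ C\sqrt K&\text{if }\alpha=1.\end{cases}
\]
\end{lemma}

\begin{proof}
For $|m-x_1|\le1$ we have $r\ge1/K$, so the integrand is at most $C\min(K^\alpha,|m-x_1|^{-2\alpha})$. Elsewhere $(x_1-m)^2\ge c(1+m)^2$, and the integrand is at most $Ce^{-(c/\eta-C)(1+m)}$.
\end{proof}

\subsection{The stationary states}

For a constant input $A$, set
\[
P_A(x)=\int_{\max(x,0)}^\infty e^{-\int_x^y(h+A)}dy,\qquad T(A)=\int_\R P_A\,dx .
\]
Then $(h+A)P_A-P_A'=\one_{x>0}$. The function $P_A$ has Gaussian decay at $-\infty$. Near $+\infty$ it is decreasing and at most $1/(h+A)$. In particular $\|P_A\|_E+\|P'_A\|_E<\infty$. For $b\ne0$, the stationary states of \eqref{U} are the functions $AP_A$ with $AT(A)=b$.

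\begin{lemma}\label{lem:stat}
The equation $AT(A)=b$ has exactly one solution when $b<0$, and when $b$ is large. Moreover $A\to-\infty$ as $b\to-\infty$.
\end{lemma}

\begin{proof}
The function $T$ is positive, continuous and decreasing, which settles $b<0$. Next, $T(A)=\int_0^\infty e^{-Az}\beta(z)dz$ with $\beta(z)=\int_0^\infty\exp(-\int_{y-z}^yh)\,dy$. We have
\[
-\beta'(z)=\int_0^\infty h(y-z)e^{-\int_{y-z}^yh}dy\ge-Ce^{Cz},
\]
and both $\beta$ and $-\beta'$ tend to $+\infty$ as $z\to0$. By Fatou's lemma,
\[
AT=\int_0^\infty e^{-w}\beta(w/A)\,dw\qquad\text{and}\qquad A^2(AT)'=-\int_0^\infty we^{-w}\beta'(w/A)\,dw
\]
tend to $+\infty$ with $A$. So $AT(A)$ is eventually increasing and unbounded.
\end{proof}

\section{An averaging identity for the activity}\label{sec:id}

In this section $J:\R\to[J_-,J_+]$ is given, with $J_->0$ and
\[
\eps:=\sqrt{J_+}/J_-\le\eps_0 ,
\]
where $\eps_0$ is small and depends only on $h$. In particular $J_-\ge\eps^{-2}$ is large. We define
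\[
\tU(t,x)=\int_{-\infty}^tp(t,x;s,0)J(s)\,ds,\qquad V=\one_{x>0}-\tU,\qquad F=h\tU-\partial_x\tU .
\]
From $\Lc\tU=J\delta_0-h'\tU$ we compute
\[
\Lc(h\tU)=Jh(0)\delta_0+Jh'\tU-h''\tU-2h'\partial_x\tU,\qquad
\Lc(\partial_x\tU)=J\delta_0'-h''\tU-2h'\partial_x\tU .
\]
Since also $\Lc\one_{x>0}=(h(0)+J)\delta_0-\delta_0'$, we obtain the key identity
\begin{equation}\label{key}
\Lc V=\Sigma,\qquad\Lc F=J\,\Sigma,\qquad\Sigma:=h'\tU+h(0)\delta_0-\delta_0' .
\end{equation}
At $x=+\infty$, $V$ equals $1$ and $F$ is the outflux. The outflux is therefore an average of the past values of $J$. The source $\Sigma$ is positive for $x\ge x_1$. The next proposition says that the region $x<x_1$, where it has no sign, contributes little.

\begin{prop}\label{prop:layer}
There is a kernel $k$ such that
\begin{equation}\label{k}
V(t,x_1)=\int_{-\infty}^tk(t,s)\,ds,\quad F(t,x_1)=\int_{-\infty}^tk(t,s)J(s)\,ds,\quad
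\int_{-\infty}^t|k(t,s)|e^{J_-(t-s)/8}ds\le C\eps .
\end{equation}
For $x\ge x_1$, the function $F$ is bounded and
\begin{equation}\label{prof}
(1-C\eps)\frac{J_-}{J_-+2h(x)}\le\tU(t,x)\le(1+C\eps)\frac{2J_+}{2J_++h(x)} .
\end{equation}
\end{prop}

\begin{proof}
\step1{Rough bounds.} Let $\varphi=e^{J_-x/2}$ for $x\le0$ and $\varphi=e^x$ for $x\ge0$. Since $h,h'\ge-C_0$, we have $(\Lc+h')\varphi\ge\frac14J_-\delta_0$. Hence $\tU\le4(J_+/J_-)e^x$. In the same way $\Lc e^{ax}\ge\frac14J_-e^{ax}$ for $\frac12\le a\le2+\gamma$, so that
\begin{equation}\label{mom}
\E\,e^{aY_r}\le e^{ax-J_-r/4}.
\end{equation}
Away from the source, the interior parabolic estimate on cylinders of radius $1/(1+|h|)$ bounds $|\partial_x\tU|$ by $C_{J_+}(1+|h|)$ times the supremum of $\tU$ over the cylinder.

\step2{The kernel.} We apply Duhamel's formula to \eqref{key} at $(t,x_1)$. This gives the first two formulas of \eqref{k}, with
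\[
k(t,s)=\int h'(y)\tU(s,y)G(t,x_1;s,y)\,dy+\big(h(0)G+\partial_yG\big)(t,x_1;s,0).
\]
To justify it, replace $\delta_0$ by a smooth bump and $\one_{x>0}$ by its primitive. By Step 1, $|V|$ and $|F|$ are then bounded by a multiple of $e^{x/2}+e^{(1+\gamma)x}$. So It\^o's formula applies, and by \eqref{mom} the terms at time $-\infty$ vanish. The bounds of Lemma~\ref{lem:ker}(iii), which also hold for $y$ near $0$, let us remove the regularization.

By \eqref{mom}, the first part of $k$ is at most $C(J_+/J_-)e^{-J_-(t-s)/4}$. It contributes $C\eps^2$ to the last integral in \eqref{k}. For the second part we take $m=m(s,t)$ as the variable. Then $|ds|\le dm/J_-$, $\ m/J_+\le t-s\le m/J_-$, and $e^{J_-(t-s)/8}\le e^m$. Lemmas~\ref{lem:ker}(iii) and \ref{lem:int} bound its contribution by $C\sqrt{J_+}/J_-=C\eps$.

\step3{The profile.} By \eqref{k}, $|\tU(t,x_1)-1|\le C\eps$. For $A>0$ and $x\ge x_1$,
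\[
(\Lc+h')\frac1{A+h}=\frac{h'}{(A+h)^2}\Big(A-J+\frac{h''}{h'}-\frac{2h'}{A+h}\Big),
\]
and the last two terms in the bracket add up to at most $2\gamma$ in modulus. Thus $A=J_-/2$ gives a subsolution and $A=2J_+$ a supersolution. The maximum principle yields \eqref{prof}. Finally $h\tU$ is bounded, and so is $\partial_x\tU$ by the interior estimate.
\end{proof}

\section{Size of the activity for strong excitation}\label{sec:size}

We now fix a solution of \eqref{eq} with $\|u_0\|_E<\infty$, and we take $b$ large in terms of $h$. We write $h_b=h(b)$, $h_b'=h'(b)$ and $\ell_b=\ell(b)$. Our aim is the following bound.

\begin{prop}\label{prop:size}
We have $J\in L^\infty(2,\infty)$, and $c\,h_b\le J(t)\le Ch_b$ for all large $t$.
\end{prop}

\subsection{A lower bound on average}

\begin{lemma}\label{lem:ign}
There is $T_b\le C/h_b'$ such that $m(t,t+T_b)\ge c_1\ell_b$ for all large $t$, where $c_1>0$ depends only on $h$.
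\end{lemma}

\begin{proof}
\step1{A first bound.} With $\chi$ as in Lemma~\ref{lem:ker}(ii), we have $\frac d{dt}\int\chi U\le-\int\chi U+Cb$. So $\|U(t)\|_E$ is bounded, and for $t\ge t_1$ half of the mass lies in a fixed half-line $[-C,\infty)$. By comparison with $J=0$, a neuron starting there fires within time $1$ with probability at least $c$. Hence $m(t,t+1)\ge cb$ for $t\ge t_1$. Consequently
\[
r:=t-s\le1+m(s,t)/(cb)\qquad\text{for }t\ge s\ge t_1 .
\]

\step2{Some mass is far to the right.} Let $a=b-2-\ell_b/4$. A neuron reset at time $s$ that has not fired again satisfies $X_t\ge m-C_0r+\sqrt2(B_t-B_s)$, with $m=m(s,t)$. We use \eqref{dec} and the variable $m$. The mass of $U(t)$ in $(-\infty,a-K)$ is at most
\[
\|U^0(t)\|_1+a+\int_{m\ge a}\mathbb P\big(m-C_0r+\sqrt2B_r<a-K\big)\,dm .
\]
The first term tends to $0$ by Lemma~\ref{lem:ker}(ii). In the integral, $r\le C+(m-a)/(cb)$. So the integral is at most $\frac12$ for some $K$ independent of $b$. For large $t$, the mass in $[a-K,\infty)$ is therefore at least $\ell_b/4$.

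On the event $B^*\le1$, a neuron starting in $[a-K,\infty)$ fires within the time $T_b=\int_{a-K-1}^\infty dx/h$. By \eqref{P1}, $T_b\le C/h_b'$.
\end{proof}

For large $s<t$, the lemma gives
\begin{equation}\label{age}
m(s,t)\ge c_1\ell_b\Big\lfloor\frac{t-s}{T_b}\Big\rfloor,\qquad t-s\le\frac C{h'_b}\big(1+m(s,t)\big),\qquad m(t-1,t)\ge c\,h_b .
\end{equation}

\subsection{From a finite potential to infinity}

\begin{lemma}\label{lem:tr}
If $U$ is bounded on $\Omega_t=[t-1,t]\times[x_1,\infty)$, then for $x\ge b$,
\[
c\,h_b\inf_{[t-1,t]}U(\cdot,x_1)\le h(x)U(t,x)\le Ch_b\sup_{\Omega_t}U .
\]
The upper bound holds for $t\ge1$, and the lower bound for large $t$.
\end{lemma}

\begin{proof}
\step1{Upper bound.} Let $\mu_r=m(t-r,t)$. The function $Q=\int_{-\infty}^xU$ takes values in $[0,b]$ and solves $\Lc Q=J$ for $x>0$. Hence $\E\mu_\rho\le b$.

To turn this into a pathwise bound, take an independent copy $(Y',B',\rho')$. Since $h$ increases on $[x_1,\infty)$, we have $|Y-Y'|\le2(B^*+B'^*)$ up to time $\rho\wedge\rho'$. If $\rho'<\rho$, then $Y'_{\rho'}=x_1$ and
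\[
x_1\le Y_\rho\le Y_{\rho'}-(\mu_\rho-\mu_{\rho'})+2B^* .
\]
So in all cases $\mu_\rho\le\mu_{\rho'}+4(B^*+B'^*)$. We average over $B'$ and use \eqref{down}. The process $Z_r=Y_r+\mu_r$ then satisfies
\[
Z_\rho\le b+C+6B^* .
\]
Now $dZ=-h(Y)dr+\sqrt2\,dB$, and $\frac{h'}h(Z)\,h(Y)\le h'(Y)$ because $h'/h$ is nonincreasing. It\^o's formula for $\log h(Z)$ gives
\[
h(x)e^{-\int_0^\rho h'(Y)}\le h(Z_\rho)e^{\gamma^2-\widetilde{\mathcal M}_\rho}\le Ch_b\,e^{6\gamma B^*-\widetilde{\mathcal M}_\rho},
\]
where the martingale $\widetilde{\mathcal M}$ has bracket at most $2\gamma^2$. We conclude by \eqref{FK}.

\step2{Lower bound.} Choose $K$ so that, with probability at least $\frac12$, both $B^*\le K$ and $\sup_{r\le\rho}|\mathcal M_r|\le K$. We work on this event. By \eqref{down}, $Y$ reaches $b$ at a time $r_b\le\frac12$. By \eqref{Ito},
\[
h(x)e^{-\int_0^{r_b}h'(Y)}\ge c\,h_b .
\]
For $r_b\le r\le\rho$, \eqref{age} gives $Y_r\le b+2K-c_1\ell_b\lfloor(r-r_b)/T_b\rfloor$. Since $\ell_b/T_b\ge c\,h_b\gg b$, this forces $\sigma<1$. Since $h'$ is increasing, comparing a sum with an integral gives
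\[
\int_{r_b}^\sigma h'(Y)\,dr\le T_b\Big(h'(b+2K)+\frac{h(b+2K)}{c_1\ell_b}\Big)\le C .
\]
We conclude again by \eqref{FK}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:size}}

By \eqref{flux}, the two bounds of Lemma~\ref{lem:tr} pass to $J(t)$. In the decomposition \eqref{dec}, Lemma~\ref{lem:ker}(i)--(ii) gives $\|U^0(t)\|_\infty\le Me^{-\lambda t}$ for $t\ge t_1+1$. The maximum principle gives $U^1(t,x)\le\sup_{s\le t}U^1(s,x_1)$ for $x\ge x_1$.

\step1{Local boundedness.} On a bounded time interval, $m(s,t)\le1$ when $t-s$ is small. So $p(t,x_1;s,0)$ is bounded there, by Lemma~\ref{lem:ker}(iii). Taking $t_1=0$, we see that $U$ is bounded on $[1,t]\times[x_1,\infty)$ for every $t$. Hence $J\in L^\infty_{loc}[2,\infty)$.

\step2{Rough bounds.} Take $t_1$ large and set $K(t)=2+\|J\|_{L^\infty(t_1,t)}$. By \eqref{age} and Lemmas~\ref{lem:ker}(iii) and \ref{lem:int}, we have $U^1(s,x_1)\le C\log K(t)$ for $s\le t$. Therefore
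\[
J(t)\le Ch_b\log K(t)+Me^{-\lambda t},\qquad t\ge t_1+2 .
\]
This shows first that $J$ is bounded. Letting $t_1$ grow, it shows next that $J^\sharp=\limsup_{t\to\infty}J$ satisfies $J^\sharp\le Ch_b\log(3+J^\sharp)$. Thus, for large $t$,
\[
J\le J_+:=Ch_b\log h_b .
\]
For a lower bound, we keep in \eqref{dec} only the times $s$ with $|m(s,t)-x_1|\le J_+^{-1/2}$. For those, $1/J_+\le t-s\le C/h_b'$. Lemma~\ref{lem:ker}(iii) gives $U(t,x_1)\ge c(h_b'/J_+)^{1/2}$. Thus, for large $t$,
\[
J\ge J_-:=c\,h_b(h_b'/J_+)^{1/2}.
\]

\step3{Sharp bounds.} By \eqref{P2},
\[
\sqrt{J_+}/J_-\le C\log h_b/\sqrt{h_b'}\longrightarrow0\qquad\text{as }b\to\infty .
\]
Move the origin of time so that $J_-\le J\le J_+$ for $t\ge0$, and set $J=J_-$ for $t<0$. Section~\ref{sec:id} then applies. For $t\ge0$, the difference $U-\tU$ solves the equation without source. By Lemma~\ref{lem:ker},
\begin{equation}\label{forget}
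\|U(t)-\tU(t)\|_\infty+\big|J(t)-\Phi[\tU](t)\big|\le Me^{-\lambda t},\qquad t\ge2 .
\end{equation}
With \eqref{prof}, this gives $U(t,x_1)\ge\frac12$ and $\sup_{x\ge x_1}U(t,x)\le2$ for large $t$. Lemma~\ref{lem:tr} completes the proof.\qed

\section{Long time convergence for strong excitation}\label{sec:conv}

We prove Theorem~\ref{th:exc}. By Proposition~\ref{prop:size}, we may repeat the construction of Step 3 above with $J_-=c\,h_b$ and $J_+=Ch_b$. Then $\eps\le Ch_b^{-1/2}$, and \eqref{forget} holds with the rate $\lambda\in(0,1]$ that Lemma~\ref{lem:ker}(ii) gives for $K=0$.

The idea, in the spirit of Doeblin's minorization, is to compare $J$ with its running average. For a rate $\kappa>0$ to be chosen, set
\[
\bar J(t)=\kappa\int_{-\infty}^te^{-\kappa(t-s)}J(s)\,ds,\qquad D=\bar J-J,\qquad\psi=\bar JV-F .
\]
Then $\bar J'=-\kappa D$, and $D=0$ for $t<0$. The identity \eqref{key} becomes
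\begin{equation}\label{psi}
\Lc\psi=D\,(\Sigma-\kappa V).
\end{equation}
The trace of $\psi$ at $+\infty$ is $D$, up to an exponentially small error. We show that subtracting $\kappa V$ lowers the total weight of the source below $1$.

\step1{Occupation times.} For $a\ge x_1$ and $A\in\{J_-,J_+\}$, the increasing function
\[
\omega_a^A(x)=\int_{x_1}^x\int_{\max(z,a)}^\infty e^{-\int_z^y(h+A)}dy\,dz
\]
solves $(h+A)\omega'-\omega''=\one_{x\ge a}$. By It\^o's formula,
\[
\omega_a^{J_+}(x)\le\E\int_0^\sigma\one_{Y_r\ge a}\,dr\le\omega_a^{J_-}(x).
\]
We have $\omega_a^A(\infty)=\int_a^\infty w$, where $w'=1-(h+A)w$ and $w(x_1)=0$. By comparison, $w\le2/(h+A)$, and $w\ge1/(2(h+A))$ on $[x_1+1,\infty)$. Splitting the integral at $b$, we obtain in particular
\[
\E\sigma\le Cb/h_b .
\]

\step2{Choice of $\kappa$.} Define $x^*<x^{**}$ by $h(x^*)=2J_+$ and $h(x^{**})=2KJ_+$, where $\theta K^\theta=64$. By \eqref{P2}, the values of $h'$ and of $\ell$ at these points are comparable to $h_b'$ and $\ell_b$. We take $\kappa=\delta h_b'$, with $\delta>0$ depending only on $h$ and so small that
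\[
\kappa\le\frac{J_-}{4\ell(x^{**})},\qquad1+\kappa\le\frac{J_-}8 .
\]
By \eqref{prof}, for $x\ge x_1$,
\[
\frac h{2J_++h}-C\eps\le V\le\frac{2h}{J_-+2h}+C\eps,\qquad h'\tU\ge\frac{J_-}{4\ell}\cdot\frac{2h}{J_-+2h}.
\]
Hence $\kappa V-h'\tU\le C\kappa\eps$ on $[x_1,x^{**}]$. Also $V\le1$ everywhere. Using $|y|=y+2y_-$, we get
\begin{equation}\label{abs}
|h'\tU-\kappa V|\le h'\tU+C\kappa\eps-\frac\kappa2\one_{x\ge x^*}+2\kappa\one_{x\ge x^{**}},\qquad x\ge x_1 .
\end{equation}

\step3{The total weight is less than one.} Let
\[
\Psi(t,x)=\E\int_0^\sigma|h'\tU-\kappa V|(t-r,Y_r)\,dr .
\]
We integrate the four terms of \eqref{abs} in turn. Since $\Lc V=h'\tU$, the first one gives $V(t,x)-\E V(t-\sigma,x_1)\le1+C\eps$. The second gives at most $C\eps b/\ell_b\le Ch_b^{-1/2}\log h_b$. For the last two, Step 1, \eqref{P1} and \eqref{P2} give
\[
\omega^{J_+}_{x^*}(\infty)\ge\frac1{4h'(x^*)},\qquad\omega^{J_-}_{x^{**}}(\infty)\le\frac2{\theta K^\theta h'(x^*)}=\frac1{32h'(x^*)} .
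\]
Therefore $\Psi\le C$, and
\begin{equation}\label{gap}
\limsup_{x\to\infty}\,\sup_t\Psi(t,x)\le1+o(1)-\frac\kappa{16h'(x^*)}\le1-2c_* .
\end{equation}
Here $o(1)$ tends to $0$ as $b\to\infty$, and $c_*>0$ depends only on $h$.

\step4{Contraction.} Let $\mathcal D(t)=\sup_{s\le t}e^{\lambda s}|D(s)|$, which is finite. By \eqref{k},
\[
\psi(t,x_1)=\int_{-\infty}^tk(t,s)\big(\bar J(t)-J(s)\big)ds .
\]
Since $|\bar J(t)-J(s)|\le(1+\kappa(t-s))e^{-\lambda s}\mathcal D(t)$ and $\lambda+\kappa\le J_-/8$, we get $e^{\lambda t}|\psi(t,x_1)|\le C\eps\mathcal D(t)$.

The function $\hat\psi=e^{\lambda t}\psi$ is bounded on $(-\infty,t]\times[x_1,\infty)$. Call $\Pi$ the supremum of $|\hat\psi|$ there. By \eqref{psi}, it solves $\Lc\hat\psi=\lambda\hat\psi+e^{\lambda t}D(h'\tU-\kappa V)$ for $x>x_1$. So, for $s\le t$,
\[
|\hat\psi(s,x)|\le\big(C\eps+\Psi(s,x)\big)\mathcal D(t)+C\frac b{h_b}\Pi .
\]
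As $b/h_b$ is small, this gives first $\Pi\le C\mathcal D(t)$. Then, by \eqref{gap}, $|\hat\psi(s,x)|\le(1-c_*)\mathcal D(t)$ for large $x$. By \eqref{flux}, $\int_R^{R+1}\psi\,dx$ converges weakly to $\bar J-\Phi[\tU]$. With \eqref{forget}, we arrive at
\[
\mathcal D(t)\le(1-c_*)\mathcal D(t)+M .
\]
Hence $|D|\le Me^{-\lambda t}$. Since $\bar J'=-\kappa D$, there is $A\in[J_-,J_+]$ such that $|J(t)-A|\le Me^{-\lambda t}$.

\step5{The density.} The difference $W=U-AP_A$ solves
\[
\Lc W+h'W=(J-A)(\delta_0-AP_A').
\]
By Lemma~\ref{lem:ker}(ii), $\|W(t)\|_E\le M(1+t)e^{-\lambda t}$. In particular $AT(A)=b$, so $AP_A/b$ is the stationary state, which is unique by Lemma~\ref{lem:stat}. Replacing $\lambda$ by $\lambda/2$ completes the proof of Theorem~\ref{th:exc}.\qed

\section{Instability and periodic solutions for strong inhibition}\label{sec:inh}

We fix an external input $I$ and compute the kernels of Section~\ref{sec:lin} with the input $I+J$. For $J\in L^\infty(\R)$, set
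\[
\Tc[J](t)=\int_{-\infty}^tf(t;s,0)J(s)\,ds,\qquad\mathcal B[J](t)=\int_{-\infty}^tS(t;s,0)J(s)\,ds .
\]
Then $\frac d{dt}\mathcal B[J]=J-\Tc[J]$. If $J=\Tc[J]$ and $J<0$, then $b=\mathcal B[J]$ is a negative constant. With $\tU$ defined as in Section~\ref{sec:id}, the pair $(\tU/b,J/b)$ solves \eqref{eq} with drift $h+I$.

Every negative constant $J=-g$ is such a fixed point. We write $g=n+I$, so that the total input is $-n$ and $b=-gT(-n)$. We put $P=P_{-n}$, and denote by $\tau$ the explosion time for the input $-n$.

\subsection{The characteristic equation}

\begin{lemma}\label{lem:lin}
Locally uniformly in $n$, for small $j,j'\in L^\infty(\R)$,
\[
\Tc[-g+j]=-g+k_n*j+\mathcal Q[j],\qquad\|\mathcal Q[j]-\mathcal Q[j']\|_\infty\le C_n(\|j\|_\infty+\|j'\|_\infty)\|j-j'\|_\infty,
\]
where $\mathcal Q[0]=0$ and $k_n\in L^1(\R_+)$ depends continuously on $n$. With $\phi(x)=\E_xe^{-z\tau}$ and a hat for the Laplace transform,
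\begin{equation}\label{Delta}
\Delta(z,n):=1-\hat k_n(z)=1-\phi(0)+g\int_\R P\phi'\,dx=z\,\hat q(z),
\end{equation}
where $q\ge0$ and $0<\hat q(0)<\infty$. The function $\Delta$ is analytic in $(z,n)$ near $\{\operatorname{Re}z\ge0\}\times\R$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, the law of the explosion time for the input $-n+j$ is obtained by weighting $\tau$ with
\[
\mathcal E(j)=\exp\Big(\frac1{\sqrt2}\int_0^\tau j\,dB-\frac14\int_0^\tau j^2\Big).
\]
This weight is holomorphic in $j$, and $|\mathcal E(j)|=\mathcal E(\operatorname{Re}j)\exp(\frac14\int_0^\tau(\operatorname{Im}j)^2)$. By Lemma~\ref{lem:ker}(iv), the weighted law has a density at most $C_ne^{-\lambda r/2}$ for small complex $j$. So $\Tc$ extends to a bounded holomorphic map from a ball of $L^\infty(\R;\mathbb C)$ to $L^\infty(\R;\mathbb C)$. Cauchy's estimates give the bound on $\mathcal Q$ and the continuity of the derivative in $n$.

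To identify this derivative, note that $\tU+gP$ solves the linear equation with source $j(t)(\delta_0+gP')$. The derivative of $\mathcal B$ is therefore the convolution with
\[
q(r)=S(r;0,0)+g\int S(r;0,y)P'(y)\,dy ,
\]
where $S$ is computed for the input $-n$. Since $S$ decreases in $y$, an integration by parts gives $q\ge S(r;0,0)>0$. Also $q(0)=1$ and $k_n=-q'$, which is integrable because $P'$ is. This proves \eqref{Delta}. Analyticity follows from the Girsanov formula for $\phi$, Lemma~\ref{lem:ker}(ii), and the explicit expression of $P$.
\end{proof}

The characteristic equation is $\Delta(z,n)=0$, $z\ne0$. By the Riemann--Lebesgue lemma, $\Delta\to1$ as $|z|\to\infty$ in $\operatorname{Re}z\ge0$, locally uniformly in $n$. So the number $\nu(n)$ of its roots with $\operatorname{Re}z>0$, counted with multiplicity, is finite.

\begin{prop}\label{prop:roots}
For every $I$, $\nu(n)\to\infty$ as $n\to\infty$.
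\end{prop}

\begin{proof}
We estimate $\Delta$ for real $z$ only, and find a behavior that is impossible for a function with few zeros.

Let $x_n$ be the top of the barrier, that is, the large root of $h(x_n)=n$. Put
\[
d=h'(x_n)^{-1/2},\qquad\ell_n=\ell(x_n),\qquad\xi=x-x_n,\qquad a=h-n,\qquad\Ac(x)=\int_{x_n}^xa .
\]
Then $\ell_n=nd^2$, $\ (\ell_n/d)^2\ge cn$, $\ d\ge cn^{-1/2}$ and $x_n\le Cn$. We have $a\ge\xi/d^2$ for $\xi\ge0$, and $a\le C\xi/d^2$ for $0\le\xi\le\ell_n$. Moreover $\Ac\ge0$ on $\R_+$, and $\Ac\le-x^2/4$ for $x\le-Cn$. Since $P=e^{\Ac}\int_{\max(x,0)}^\infty e^{-\Ac}$, we obtain
\[
P\le Cne^{\Ac}\ \text{ on }\R,\qquad P\le\frac{Cd^2}{\xi+d}\ \text{ for }\xi\ge0,\qquad P\ge cd\ \text{ for }0\le\xi\le3d .
\]
Let $z=\mu/d^2$ with $\mu$ in a fixed compact subset of $(0,\infty)$. The function $\phi$ is increasing, takes values in $(0,1)$, and solves $\phi''+a\phi'=z\phi$. Hence
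\begin{equation}\label{phi}
\phi'(x)e^{\Ac(x)}=z\int_{-\infty}^xe^{\Ac}\phi .
\end{equation}

\step1{A general upper bound.} By \eqref{phi}, $\phi'e^\Ac$ is increasing. So it is at most $\phi'(x_n)\le C\phi(x_n+d)/d$ for $x\le x_n$. By \eqref{phi} again, its integral over $x\le-Cn$ is $O(e^{-n})$. On $\xi\ge0$ we integrate by parts. Altogether,
\begin{equation}\label{up}
\int P\phi'\le Cn^3\phi(x_n+d)+\frac Cn+Cd^2\int_0^\infty\frac{\phi(x_n+\xi)}{(\xi+d)^2}\,d\xi .
\end{equation}
In particular $\Delta\le Cn^4$ for $\mu=\frac14$. Since $q\ge0$, we have $|\hat q(z)|\le\hat q(\operatorname{Re}z)$. Therefore
\begin{equation}\label{a}
|\Delta(\mu/d^2,n)|\le C|\mu|n^4\qquad\text{for all complex $\mu$ with }\operatorname{Re}\mu\ge\tfrac14 .
\end{equation}

\step2{Large $\mu$.} The function $w=(\xi^2+d^2)^4$ satisfies $w'(0)=0$ and $w''+aw'\le\mu_1d^{-2}w$ on $[0,\ell_n]$, for some $\mu_1\ge1$ depending only on $h$. For $\mu\ge\mu_1$, the Wronskian $(\phi'w-\phi w')e^\Ac$ is thus nonnegative on this interval. So $\phi/w$ increases, and $\phi\le C((\xi+d)/\ell_n)^8$ there. In particular $\phi(0)\le\phi(x_n+d)\le Cn^{-4}$. The last term of \eqref{up} is at most $Cd^2/\ell_n=C/n$. Hence
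\begin{equation}\label{b}
\tfrac12\le\Delta(\mu/d^2,n)\le C\qquad\text{for }\mu\in[\mu_1,\mu_1+1].
\end{equation}

\step3{The value $\mu=\frac12$.} Start the forward diffusion at $\xi=d$. As long as $\xi_t\ge0$,
\[
e^{-t/d^2}\xi_t\ge d+\sqrt2\int_0^te^{-s/d^2}dB_s .
\]
With probability at least $c$, the right-hand side stays above $d/2$ for all times. Then $\xi_t$ reaches $2\ell_n$ before the time $d^2\log(4\ell_n/d)$. We have $a\ge h/2$ for $\xi\ge\ell_n$. So by \eqref{P1}, the explosion follows within a time $2d^2/\theta$, with probability at least $c$. Thus $\phi(x_n+d)\ge c(d/\ell_n)^{1/2}$.

By \eqref{phi}, $\phi'\ge c\,\phi(x_n+d)/d$ for $2d\le\xi\le3d$. Therefore
\begin{equation}\label{c}
\Delta\big(1/(2d^2),n\big)\ge cnd\,(d/\ell_n)^{1/2}=c\,(\ell_n/d)^{1/2}\ge cn^{1/4}.
\end{equation}

\step4{Conclusion.} The functions $w_n(\mu)=\log|\Delta(\mu/d^2,n)|/\log n$ are subharmonic on $\Omega=\{\operatorname{Re}\mu>\frac14\}$. By \eqref{a}, they are locally uniformly bounded above. Suppose that $\nu(n)$ is bounded along a sequence $n\to\infty$. After extraction, the zeros accumulate in $\Omega$ only on a finite set $\mathcal Z$.

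By \eqref{b} and Harnack's inequality, a further subsequence of $w_n$ converges locally uniformly on $\Omega\setminus\mathcal Z$ to a harmonic function. This limit is symmetric under conjugation and vanishes on a real interval. Its normal derivative vanishes there too, so it is identically zero. The maximum principle on a small disc around $\frac12$ gives $\limsup w_n(\frac12)\le0$. This contradicts \eqref{c}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:inh}}

Here $I=0$. By Lemma~\ref{lem:stat}, the stationary state is unique, and $n\to\infty$ as $b\to-\infty$. Proposition~\ref{prop:roots} gives the statement on the roots. Let $z_0$ be a root with maximal real part $\varsigma>0$. We look for a fixed point $J=-g+j$ on $(-\infty,0]$ of the form
\[
j=\eta\operatorname{Re}e^{z_0t}+j_1,\qquad j_1\in e^{2\varsigma t}L^\infty(-\infty,0).
\]
The equation is $j_1-k_n*j_1=\mathcal Q[j]$. As $\Delta\neq0$ for $\operatorname{Re}z\ge2\varsigma$, the left-hand side is invertible on this space, by the Paley--Wiener theorem for Volterra equations \cite[Chapter 2]{GLS}. The value $\mathcal Q[j](t)$ depends only on $j$ before time $t$. Lemma~\ref{lem:lin} therefore gives a contraction for small $\eta>0$, and a solution with $|j_1|\le M\eta^2e^{2\varsigma t}$.

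The function $j$ is not identically zero, and it tends to $0$ as $t\to-\infty$. Since $\tU+gP$ has the source $j(\delta_0+gP')$, Lemma~\ref{lem:ker}(ii) gives $\|\tU(t)+gP\|_E\to0$. In particular, the constant $\mathcal B[J]$ equals $b$.\qed

\subsection{Proof of Theorem~\ref{th:per}}

\step1{For generic $I$, imaginary roots are isolated.} Write $\Delta=\Delta_0+(n+I)\Delta_1$, where $\Delta_0=1-\phi(0)$ and $\Delta_1=\int P\phi'$ do not depend on $I$. Since $\tau$ has a density, $\Delta_0$ vanishes in $\operatorname{Re}z\ge0$ only at $z=0$. This zero is simple, and $\Delta_1$ vanishes there too. So $R=\Delta_1/\Delta_0$ is holomorphic near the closed half-plane. It tends to $0$ at infinity and is positive for $z>0$. It cannot, therefore, be real on the whole imaginary axis.

It follows that the real analytic set $\{(\omega,n):\omega>0,\ \operatorname{Im}R(i\omega,n)=0\}$ is a countable union of points and analytic arcs. It contains the analytic set $\{(\omega,n):\omega>0,\ \Delta(i\omega,n)=0\}$. If the latter is not discrete, then $(n+I)R=-1$ on one of these arcs. Each arc determines at most one value of $I$. We exclude these countably many values.

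\step2{A crossing.} Since $\hat q(0)>0$, no root can cross the imaginary axis at $0$. So $\nu$ is locally constant outside a discrete set of values of $n$. By Proposition~\ref{prop:roots}, it jumps at arbitrarily large values $n_0$.

Let $\operatorname{cr}(\omega)$ be the net number of roots that enter the right half-plane at $i\omega$ as $n$ passes $n_0$. By the argument principle, it equals, up to a fixed sign, the winding number of $(\omega',n)\mapsto\Delta(i\omega',n)$ around $(\omega,n_0)$. Let $\omega_0>0$ be the largest frequency with $\operatorname{cr}(\omega_0)\ne0$.

\step3{Reduction.} We seek $J(t)=-g+j(\omega t)$, with $j$ continuous, $2\pi$-periodic and of mean zero. The function $J-\Tc[J]=\frac d{dt}\mathcal B[J]$ also has mean zero. It is continuous, because $\Tc$ is Lipschitz and commutes with translations. It depends continuously on $(\omega,n,j)$, because changing $J$ before time $t-r$ changes $\Tc[J](t)$ by $O(e^{-\lambda r})$.

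The linear part is a compact perturbation of the identity, and it multiplies $e^{ilt}$ by $\Delta(il\omega,n)$. Let $\mathcal R$ be the finite set of integers $l\ge1$ with $\Delta(il\omega_0,n_0)=0$. By Lemma~\ref{lem:lin}, the Lyapunov--Schmidt method reduces the problem near $(\omega_0,n_0,0)$ to $\mathcal F(\omega,n,y)=0$, where $y\in\mathbb C^{\mathcal R}$ and
\[
\mathcal F_l(\omega,n,y)=\Delta(il\omega,n)\,y_l+O(|y|^2).
\]
The map $\mathcal F$ is continuous and commutes with the action $y_l\mapsto e^{il\vartheta}y_l$.

\step4{Bifurcation.} A nonzero crossing number forces bifurcation even in the presence of resonances. This principle is due to Chow, Mallet-Paret and Yorke \cite{CMY}. We give the short argument we need, which follows the approach of Ize \cite{Ize}.

Take a small disc $\mathbb D$ centered at $(\omega_0,n_0)$, on which the factors $\Delta(il\omega,n)$, $l\in\mathcal R$, vanish only at the center. Suppose that $\mathcal F\ne0$ on $\mathbb D\times\{|y|=\eta\}$ for some small $\eta$. Substitute $y=\eta(\zeta_l^l)_l/|(\zeta_l^l)_l|$, with $\zeta$ on the unit sphere of $\mathbb C^{\mathcal R}$. Then $\mathcal F$ becomes a nowhere vanishing section of $\bigoplus_l\mathcal O(l)$ over $\mathbb D\times\mathbb{CP}^{s}$, where $s=\#\mathcal R-1$.

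Over $\partial\mathbb D$, this section is homotopic, without zeros, to $(\Delta(il\omega,n)\zeta_l^l)_l$. Glue a second disc, with clutching function $\Delta(il\omega,n)$ on the $l$-th summand, and extend the section by $(\zeta_l^l)_l$. We obtain a vector bundle over $S^2\times\mathbb{CP}^s$ with a nowhere vanishing section, so its top Chern class is zero. But with $\alpha$ and $\beta$ suitable generators of $H^2(S^2)$ and $H^2(\mathbb{CP}^s)$, this class is
\[
\prod_{l\in\mathcal R}\big(\operatorname{cr}(l\omega_0)\alpha+l\beta\big)=\Big(\prod_{l\in\mathcal R}l\Big)\Big(\sum_{l\in\mathcal R}\frac{\operatorname{cr}(l\omega_0)}l\Big)\alpha\beta^{s}.
\]
By the choice of $\omega_0$, the sum equals $\operatorname{cr}(\omega_0)\ne0$. This is a contradiction.

So there are nonconstant periodic fixed points $J$ arbitrarily close to $-(n_0+I)$. They are negative, and they give periodic solutions with $b=\mathcal B[J]$ close to $-(n_0+I)T(-n_0)$. This quantity tends to $-\infty$ as $n_0\to\infty$.\qed

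\section{Conclusion}

A superlinear drift does more than remove the blow-up of the classical integrate-and-fire model. Under strong excitation, all solutions relax to a single asynchronous state, whose activity is of order $h(b)/b$. Under strong inhibition, the asynchronous state has more and more unstable modes, with no delay in the equation.

Several questions remain. The thresholds $b_\pm$ are not explicit, and we say nothing about intermediate connectivities. The periodic solutions are obtained for a sequence of connectivities and for generic external input only. We do not know whether they exist for every $b\le b_-$, nor whether they are stable.

\end{document}
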